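\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\title{Partial barriers through cantori do not have locally minimal flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
MacKay showed that the usual curves through periodic or heteroclinic orbits of an exact area-preserving twist map do not in general have locally minimal flux. He suggested that hyperbolic cantori, by contrast, are spanned by surfaces which do. I prove that cantori are no exception: for any $C^1$ twist map and any cantorus, hyperbolic or not, the flux of a partial barrier through it can be lowered by an arbitrarily $C^0$-small deformation, unless it is zero. Analogous results hold in continuous time. Furthermore, if a curve of locally minimal positive flux and its image are both graphs, then the circle map it induces is mode-locked, and every mode-locked circle diffeomorphism arises in this way. This extends the periodic and heteroclinic results to degenerate orbits.
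\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be an {\em exact area-preserving twist map} of $\T\times\R$, $\T=\R/\Z$. By this I mean a $C^1$ diffeomorphism with a lift $(x,y)\mapsto(x',y')$ given by
$$y=-h_1(x,x'),\qquad y'=h_2(x,x'),$$
where $h\in C^2(\R^2)$, $h(x+1,x'+1)=h(x,x')$ and $h_{12}<0$. Points will mostly be labelled by $(x,x')$ in place of $(x,y)$, and sets identified with their lifts. An orbit is then a sequence of points $z_n=(x_n,x_{n+1})$ satisfying
$$\Psi_n(x):=h_2(x_{n-1},x_n)+h_1(x_n,x_{n+1})=0.$$
The function $\Psi_n$ is the derivative of the action $\sum h(x_k,x_{k+1})$ with respect to $x_n$. It is strictly decreasing in $x_{n-1}$ and in $x_{n+1}$. A sequence has {\em type} $(p,q)$ if $x_{n+q}=x_n+p$ for all $n$.

A {\em cantorus} is a minimal invariant Cantor set which projects injectively to $\T$ and on which $f$ preserves the order in $x$. Its rotation number is irrational. Aubry-Mather theory \cite{KH} supplies cantori consisting of minimisers of the action, but that property is not needed here. The {\em gaps} of a cantorus are the components of the complement of its projection, and an orbit of gaps is a {\em hole}.

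A {\em rotational curve} is a homotopically non-trivial Jordan curve $\gamma$ of zero area. Write $D_-$ and $D_+$ for the open sets below and above it. Its {\em flux} is the area of $f(D_-)\cap D_+$. This equals the area of $f(D_+)\cap D_-$, and vanishes iff $\gamma$ is invariant. The flux is {\em locally minimal} if, for some $\eps>0$, no rotational curve with a parametrisation uniformly within $\eps$ of that of $\gamma$ has smaller flux.

MacKay, Meiss and Percival \cite{MMP84} closed the gaps of a hyperbolic cantorus by arcs of its stable and unstable manifolds, and conjectured that no curve through the cantorus has less flux (see also \cite{BK}). Polterovich \cite{Pol} disproved this, using large deformations, for maps which also have a rotational invariant circle. For small deformations, the criterion for minimality is the absence of local recrossings \cite{M94}. MacKay \cite{M21} used it to show that surfaces through non-degenerate minimax periodic orbits do not have locally minimal flux, nor do those made from the advancing separatrices of hyperbolic minimising periodic orbits. He left degenerate cases aside. For hyperbolic cantori he expected that there are no local recrossings, and asked for a complete proof.

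In fact there are always local recrossings. Firstly, I show that a partial barrier through a cantorus has locally minimal flux only if it is invariant (Theorem~\ref{thm:cantorus}). No hyperbolicity or genericity is assumed, and there may be infinitely many holes. Secondly, this carries over to Hamiltonian systems of $1\frac12$ degrees of freedom, which answers MacKay's question in the negative (Theorem~\ref{thm:flow}). Thirdly, for curves which are graphs with graph image, a single obstruction covers the irrational, periodic and heteroclinic cases: locally minimal positive flux forces the induced circle map to be mode-locked (Theorem~\ref{thm:locked}). Fourthly, such a curve cannot have locally minimal flux if it contains an isolated mountain-pass periodic orbit, however degenerate (Theorem~\ref{thm:pass}). Finally, examples show that the mode-locking condition is sharp, and that a non-isolated minimax orbit can lie on a curve of locally minimal positive flux.

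A comment on the topology is in order. According to \cite{M21}, the note \cite{Pol} also proves a local minimality property for hyperbolic cantori; Meiss \cite{Me} describes it as using an alternative notion of minimal flux. I have not had access to that note. The notion used here is the one for which absence of local recrossings is the criterion. The deformations below are $C^0$-small but not $C^1$-small, and nothing is claimed about narrower classes of deformation.

\section{Partial barriers and recrossings}

\subsection{Ordered curves and partial barriers}
Call $\gamma$ {\em ordered} if both $\gamma$ and $f(\gamma)$ are graphs of continuous functions of $x$. Equivalently,
$$\gamma=\gamma_g:=\{x'=g(x)\}$$
for an increasing homeomorphism $g$ with $g(x+1)=g(x)+1$, the {\em circle map} of $\gamma$. Ridge curves, also known as ghost circles \cite{Gol}, are ordered, and so are the trial curves of Dewar and Meiss \cite{DM}. A point is above $\gamma_g$ iff $x'>g(x)$. The height of $f(\gamma_g)$ above $\gamma_g$ is
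$$\Delta(x)=h_2(g^{-1}(x),x)+h_1(x,g(x)).$$
An orbit {\em crosses upwards at $x_n$} if $z_{n-1}\in D_-$ and $z_n\in D_+$. For $\gamma_g$ this implies $\Delta(x_n)>0$, and a downward crossing implies $\Delta(x_n)<0$.

By a {\em partial barrier} through a cantorus I mean a curve obtained as follows. Start from an ordered curve $\gamma_g$ containing the cantorus. Over each of finitely many gaps $I\subset\T$ (possibly none), called {\em exceptional}, replace its arc by any arc of zero area with the same ends and with interior in $I\times g(I)$. This allows for folded turnstiles. Outside these rectangles, the side on which a point lies is still given by the sign of $x'-g(x)$.

The substitutions $x_n\mapsto x_{-n}$ and $x_n\mapsto -x_n$ produce twist maps with generating functions $h(x',x)$ and $h(-x,-x')$. They preserve both classes of curve, and each exchanges the two sides. The first also reverses time, so it takes an upward crossing at $x$ to an upward crossing at $x$. Their composition $x_n\mapsto -x_{-n}$ reverses time and preserves sides; I call it the {\em mirror symmetry}.

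\subsection{Local recrossings}
Let $\cN$ be an open subset of the cylinder. A {\em recrossing in $\cN$} is an orbit segment $z_0,\dots,z_{k+1}$ with $z_1,\dots,z_k\in\cN$, whose two ends lie in the same one of $D_\pm$ and which has a point in the other. By perturbing and shortening it, we may take all of $z_1,\dots,z_k$ to lie in the other. The curve has {\em local recrossings} if there is a recrossing in each of its neighbourhoods.

Call an orbit {\em typical} if it avoids $\gamma$, and any bounded half of it returns infinitely often to each of $D_\pm$ that the orbit visits. By Poincar\'e recurrence, almost every orbit is typical.

The next lemma is the discrete-time form of the criterion of \cite{M94} (see also \cite{MS}).

\begin{lem}\label{lem:crit}
A rotational curve has locally minimal flux iff it has no local recrossings.
\end{lem}

\begin{proof}
Take a recrossing, say with ends in $D_-$ and $z_1,\dots,z_k\in D_+$. These $k$ points are distinct. If $\cN$ is thin enough, the Schoenflies theorem lets us join them to $\gamma$ by disjoint, locally polygonal arcs in $D_+$ of arbitrarily small diameter. Let $B$ be a small disc about $z_0$. Adding $f(B),\dots,f^k(B)$ to $D_-$ removes exactly $f(B)$ from $f(D_-)\setminus D_-$ and adds nothing to it. Connect these discs to $D_-$ by corridors along the arcs, of total area less than that of $B$. The corridors raise the flux by at most their area. The boundary of the resulting set is a rotational curve close to $\gamma$ with smaller flux.

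Conversely, suppose there is no recrossing in a bounded neighbourhood $\cN$. If $\gamma'$ is close enough to $\gamma$, each point outside $\cN$ is on the same side of both curves. Twice the flux is the area of the set of $z$ for which the step $z\mapsto f(z)$ changes side. Steps with both ends outside $\cN$ count equally for the two curves. A typical orbit with a half-orbit in $\cN$ never crosses $\gamma$. The remaining steps of typical orbits group into finite passages through $\cN$, with ends outside it. Such a passage crosses $\gamma$ once if its ends are on opposite sides, and otherwise not at all. So almost every passage crosses $\gamma'$ at least as often as $\gamma$. Integrate over the initial points of the passages, using area preservation.
\end{proof}

The corridors can be attached away from any closed nowhere dense subset of $\gamma$. In particular, if $\gamma$ passes through a cantorus then the curve of smaller flux can be made to do so too.

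Let $\cA$ be the set of $z$ for which there is $k\ge1$ with $f^{-k}(z)\in D_-$ and $f^{-j}(z)\in\cN$ for $0<j<k$. Define $\cB$ in the same way with forward iterates. Both sets are open, and $f(\cA\cap\cN)\subset\cA$. If there is no recrossing in $\cN$ then
\begin{equation}\label{eq:AB}
\cA\cap\cB\cap\cN\subset D_-,
\end{equation}
because otherwise this open set would meet $D_+$.

\subsection{Construction of recrossings}
In this subsection $\gamma$ is an ordered curve or a partial barrier, and $g,\Delta$ belong to the underlying ordered curve. Put
$$T(x,x')=\int_{g^{-1}(x')}^{x}\big(h_1(s,x')-h_1(s,g(s))\big)\,ds.$$
This is the integral of $|h_{12}|$ over the curvilinear triangle bounded by the graph of $g$ and the horizontal and vertical through $(x,x')$. So $T\ge0$, it vanishes only on $\gamma_g$, and it increases as either coordinate moves away from $\gamma_g$. Since $g^{-1}$ is uniformly continuous,
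\begin{equation}\label{eq:small}
T(x,g(x)+\delta)=o(\delta)\quad\text{as }\delta\downarrow0,\text{ uniformly in }x.
\end{equation}
Comparing partial derivatives gives
\begin{equation}\label{eq:split}
h(x,x')=T(x,x')+V(x')+U(x')-U(x),
\end{equation}
where $V'=\Delta$ and $U'(x)=-h_1(x,g(x))$. The terms in $U$ play no role when endpoints are fixed.

If $g$ has rotation number $p/q$ in lowest terms, write $G=g^q-p$. Then $g$ is {\em mode-locked} if $G-\id$ takes both signs. Say that $g$ {\em slips} if either its rotation number is irrational or $G\ge\id$. The mirror symmetry preserves slipping.

\begin{lem}\label{lem:slip}
Suppose $g$ slips and $\tau>0$. There is $L$ such that from every $\xi_0$ there starts a sequence $\xi_0,\dots,\xi_L$ with
$$\xi_{n+1}\ge g(\xi_n),\qquad \xi_L\ge g^L(\xi_0)+1,\qquad \sum_{n<L}T(\xi_n,\xi_{n+1})<\tau.$$
\end{lem}

\begin{proof}
Let $\delta=1/k$. We follow $g$ except for at most $4k$ jumps to the right, each of size at most $\delta$. By (\ref{eq:small}) the sum is less than $\tau$ if the integer $k$ is large.

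If $G\ge\id$, jump by $\delta$ at every $q$th step and take $L=2kq$. Then $\xi_L\ge\xi_0+2kp+2$, whereas $g^L(\xi_0)\le\xi_0+2kp+1$ because $G$ has a fixed point.

If the rotation number $\omega$ is irrational, let $\theta$ be a continuous non-decreasing map with $\theta(x+1)=\theta(x)+1$ and $\theta\circ g=\theta+\omega$. Choose $s$ with $\theta(s+\delta)-\theta(s)\ge\delta$. Whenever $\theta(g(\xi_n))\in(\theta(s),\theta(s)+\delta/2)+j$ with $j\in\Z$, jump to $s+\delta+j$. The waiting times are uniformly bounded, by minimality of the rotation. Each jump gains at least $\delta/2$ in $\theta$, so $4k$ of them suffice.
\end{proof}

Consider an orbit segment $(x_0,\dots,x_m)$, $m\ge1$, with $x_{n+1}>g(x_n)$ for $0\le n<m$. Call it a {\em launch} if $(x_0,t)\in\cA$ for all $t\in[g(x_0),x_1]$. Call it a {\em landing} if $(t,x_m)\in\cB$ for all $t\in[x_{m-1},g^{-1}(x_m)]$. The mirror symmetry exchanges the two notions. For an ordered curve, monotonicity of $\Psi_n$ shows that the segment is a launch if its orbit crosses upwards at $x_0$, and a landing if it crosses downwards at $x_m$.

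A launch can be joined to a later landing by minimising the action between them. Constrained minimisation and comparison of this kind are standard tools \cite{Mat,An}. What has to be shown is that contact with the constraints does no harm, and that the orbit obtained stays near $\gamma$.

\begin{lem}\label{lem:join}
Let $l_n=g^n(l_0)$ and $r_n=g^n(r_0)$, with $l_0<r_0\le l_0+1$. Suppose the intervals $[l_n,r_n]$, $0\le n\le N$, meet no exceptional gap. Let $(a_0,\dots,a_m)$ be a launch and $(b_{N-m'},\dots,b_N)$ a landing, with $m+m'<N$ and
\begin{equation}\label{eq:ends}
a_0=l_0,\qquad a_m\ge r_m,\qquad b_{N-m'}\le l_{N-m'},\qquad b_N=r_N.
\end{equation}
\begin{itemize}
\item[(a)] There is an orbit segment with $x_n\in[l_n,r_n]$, indexed by a subinterval of $[0,N]$, whose first point is in $\cA$ and last point in $\cB$, with no point in $D_-$ and at least one in $D_+$.
\item[(b)] Suppose $g$ slips and $\cN\supset\gamma$. There are $\eta>0$ and $L$, depending only on $h,g,\gamma,\cN$, with the following property. If $|\Delta|\le\eta$ on all the $[l_n,r_n]$ and $N\ge m+m'+2L$, then there is a recrossing in $\cN$.
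\end{itemize}
\end{lem}

\begin{proof}
(a) Let $x$ minimise $\sum_{n=0}^{N-1}h(x_n,x_{n+1})$ subject to
$$l_n\le x_n\le r_n,\qquad x_n\le a_n\ \ (n\le m),\qquad x_n\ge b_n\ \ (n\ge N-m').$$
These constraints force $x_0=l_0$ and $x_N=r_N$. They are met by the sequence equal to $l_n$ for $n\le m$ and to $r_n$ afterwards.

If $0<n<N$ and $\Psi_n(x)<0$, then $x_n$ is at its upper bound. This bound is not $a_n$ with $n<m$, because then $x_{n\pm1}\le a_{n\pm1}$ would give $\Psi_n(x)\ge\Psi_n(a)=0$. As $a_m\ge r_m$, we conclude that $x_n=r_n$. Similarly $\Psi_n(x)>0$ implies $x_n=l_n$.

Let $k$ be the first index in $(0,N)$ with $\Psi_k<0$, or $N$ if there is none. Let $j$ be the last index in $(0,k)$ with $\Psi_j>0$, or $0$ if there is none. Then $z_n=(x_n,x_{n+1})$, $j\le n<k$, is an orbit segment with $x_j=l_j$ and $x_k=r_k$. One of its points is in $D_+$, since otherwise $x_k\le l_k$.

If $j=0$ then $g(a_0)\le x_1\le a_1$, so $z_j\in\cA$. If $j>0$, write $f^{-1}(z_j)=(t,x_j)$. From $\Psi_j>0$ we get
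$$t>x_{j-1}\ge l_{j-1}=g^{-1}(x_j).$$
So $f^{-1}(z_j)\in D_-$, and again $z_j\in\cA$. In the same way $z_{k-1}\in\cB$. A maximal subsegment which meets $D_+$ and avoids $D_-$ has the required properties.

(b) Choose $\tau>0$ so that $(x,x')\in\cN$ whenever $T(x,x')<2\tau$ and $x$ is in no exceptional gap. Take $L$ from Lemma~\ref{lem:slip}, large enough to serve for the mirror image too, and put $\eta=\tau/L$. It is enough to show that the minimiser has $T(z_n)<2\tau$ whenever $z_n\in D_+$, for then the segment from (a) lies in $\cN$.

Either $n+L<N-m'$ or $n+1-L>m$. By the mirror symmetry, assume the former. Take $\xi_n=x_n,\xi_{n+1},\dots,\xi_{n+L}$ from Lemma~\ref{lem:slip}. Then $\xi\ge l$ and $\xi_{n+L}\ge l_{n+L}+1\ge x_{n+L}$. Let $i>n$ be the first index with $\xi_i\ge x_i$. If $i=n+1$ then $T(z_n)\le T(\xi_n,\xi_{n+1})<\tau$.

Otherwise replace $x_{n+1},\dots,x_{i-1}$ by $\xi_{n+1},\dots,\xi_{i-1}$. This lowers these coordinates, respects the constraints, and raises $\sum V$ by at most $L\eta=\tau$. For the step on which the two sequences rejoin,
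$$T(\xi_{i-1},x_i)\le T(\xi_{i-1},\xi_i)+T(x_{i-1},x_i).$$
Indeed, by monotonicity of $T$, the first term on the right is a bound if $x_i\ge g(\xi_{i-1})$, and the second is a bound otherwise. So the new $\sum T$ over the steps from $n$ to $i$ is less than $\tau+T(x_{i-1},x_i)$. The old one is at least $T(z_n)+T(x_{i-1},x_i)$. Minimality and (\ref{eq:split}) give $T(z_n)<2\tau$.
\end{proof}

\section{Curves through cantori}

The mechanism is easiest to see in the hyperbolic case, where recrossings occur arbitrarily near the cantorus itself.

\begin{prop}\label{prop:hyp}
Every neighbourhood of a hyperbolic cantorus contains an orbit $(x_n)$ such that, for some orbit $(b_n)$ of the cantorus, $x_n-b_n$ changes sign at least three times.
\end{prop}

\begin{proof}
Let $\theta$ be the semi-conjugacy to rotation by $\omega$. Choose orbits of the cantorus with $a_0<b_0<c_0$ close together, none of them the end of a gap. The differences of $\theta$ between these orbits are non-zero and constant. So $b_n-a_n$ and $c_n-b_n$ exceed some $d>0$ for all $n$. On the other hand, $a$ and $c$ come close again whenever $n\omega$ is close enough to an integer.

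Form a pseudo-orbit which follows $c$, $a$, $c$, $a$ in turn, switching at three such times. By the shadowing lemma \cite{KH}, a true orbit stays close to it. If the switching times are far enough apart, expansivity puts this orbit within $d$ of the pseudo-orbit somewhere in each of the four stretches.
\end{proof}

If $b$ lies on $\gamma_g$, then $x_n-b_n$ can pass from negative to positive only by way of a point above $\gamma_g$, and back only by way of a point below it. So any curve which agrees with an ordered curve near a hyperbolic cantorus on it, sides included, has local recrossings. This covers the curves of \cite{MMP84}, however folded their arcs are, because the stable and unstable directions of a minimising cantorus are nowhere vertical \cite{Ar}. A related result is that of Arnaud and Berger \cite{AB}: an invariant Jordan curve of a $C^{1+\alpha}$ surface diffeomorphism carries no non-periodic ergodic hyperbolic measure.

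Without hyperbolicity there is no shadowing lemma, and a partial barrier may even coincide with its image near the cantorus. Instead, we follow an orbit which rises through one gap and steer it down through another.

\begin{thm}\label{thm:cantorus}
A partial barrier through a cantorus of an exact area-preserving twist map has locally minimal flux iff it is invariant.
\end{thm}

\begin{proof}
An invariant curve has zero flux. So suppose $\gamma$ is not invariant and has no recrossing in a neighbourhood $\cN$. Let $\theta$ be the semi-conjugacy of $g$ to a rotation. Its non-trivial fibres are the closures of the gaps.

{\em Rising and falling holes.} Call a gap $I$ {\em rising} if $f(D_-)\cap D_+$ meets the strip $\{x\in I\}$, and {\em falling} if $f(D_+)\cap D_-$ does. A hole is rising or falling if one of its gaps is; it may be both. The flux is positive and the gaps are dense, so holes of both kinds exist. Each of $\gamma$ and $f(\gamma)$ meets the strip in one arc, which cuts it into two connected parts. Write $\gamma_I$ for the arc of $\gamma$. If $I$ is rising, the part of $f(D_-)$ in the strip meets both $D_-$ and $D_+$, so it meets $\gamma_I$. Hence
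\begin{equation}\label{eq:rising}
I\text{ rising}\ \Longrightarrow\ \gamma_I\cap\cA\ne\emptyset.
\end{equation}

We may assume that a hole which is neither rising nor falling has no exceptional gap. To see this, note that $f$ maps each of its arcs onto the next. So they form a family of orbits $x(t)$, $0\le t\le1$, with $x_n(t)$ strictly increasing in $t$ for all but finitely many $n$. Among pairs $t<t'$, those with $x_n(t)<x_n(t')$ for all $n$ form an open set containing $(0,1)$. The set is also closed, since by strict monotonicity of $\Psi_n$ two distinct orbits $x\le\tilde x$ cannot touch. Thus every $x_n(t)$ is strictly increasing, and we can redefine $g$ in this hole so that $\gamma=\gamma_g$ there.

{\em Launches and landings.} If $\gamma_I$ meets $\cA$ then so does $\gamma_{g(I)}$. Indeed, let $z\in\gamma_I\cap\cA$. By (\ref{eq:AB}), $f(z)\notin D_-$. If $f(z)\in\gamma$, it is the required point. If $f(z)\in D_+$, then $g(I)$ is rising and (\ref{eq:rising}) applies.

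Now let $I$ belong to a rising hole. For all large $M$, the arc over $g^M(I)$ therefore contains a point of $\cA$. Also, the gaps $g^n(I)$ with $n\ge M$ are not exceptional, and the closures of the rectangles $g^n(I)\times g^{n+1}(I)$ lie in $\cN$, because their diameters tend to zero. Start a typical orbit just above that point of $\cA$. By (\ref{eq:AB}), it stays above $\gamma$ up to and including its first point outside the corresponding closed rectangle. Being typical, it has such a point. Being above $\gamma$, it leaves to the right. This gives a launch with
\begin{equation}\label{eq:launch}
a_0\in g^M(I),\qquad \theta(a_m)>\theta(g^m(a_0)).
\end{equation}
By the mirror symmetry, if $J$ belongs to a falling hole and $M$ is large, there is a landing with
\begin{equation}\label{eq:landing}
b_0\in g^{-M}(J),\qquad \theta(b_{-m'})<\theta(g^{-m'}(b_0)).
\end{equation}

{\em Choice of two gaps.} Take $\eta$ and $L$ from Lemma~\ref{lem:join}. Call a gap {\em bad} if it is exceptional or $|\Delta|>\eta$ somewhere on it. Since $\Delta$ is continuous and vanishes on the cantorus, there are finitely many bad gaps in $\T$. Each belongs to a rising or falling hole. Choose finitely many holes, each rising or falling, with both kinds represented and containing all the bad gaps. Choose a gap in each, and call these and their integer translates {\em base gaps}.

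Take $M$ so large that every bad gap is $g^i(I)$ for some base gap $I$ and $|i|<M$. Require also that (\ref{eq:launch}) or (\ref{eq:landing}) is available for each base gap, according to its kind, and fix these launches and landings. Choose the constants so that they serve for the system obtained by $x_n\mapsto x_{-n}$ as well.

For large $R$, list in their order along $\R$ the gaps $g^{-n}(I)$, with $I$ a base gap and $0\le n\le R$. Start at one in a rising hole and move right to the next one in a falling hole. Together with its predecessor, this gives consecutive members
$$g^{-n}(I)<g^{-n'}(J)$$
of the list, with $I$ in a rising hole and $J$ in a falling one. Their values of $\theta$ differ by some $\delta>0$. As $R\to\infty$ we have $\delta\to0$, by minimality of the rotation. Hence $|n'-n|\to\infty$, since bounded $|n'-n|$ allows only finitely many values of $\delta$. The substitution $x_n\mapsto x_{-n}$ preserves rising and falling, and in effect replaces $n,n'$ by $R-n,R-n'$. So we may assume that $n'-n\to+\infty$ along a sequence of $R$.

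Put $N=n'-n-2M$. Use the launch for $I$, and the landing for $J$ reindexed to end at time $N$. Set $l_j=g^j(a_0)$ and $r_j=g^{j-N}(b_N)$. Then $\theta(r_j)-\theta(l_j)=\delta$. So for large $R$, (\ref{eq:launch}) and (\ref{eq:landing}) imply (\ref{eq:ends}), and also $r_0\le l_0+1$ and $N\ge m+m'+2L$.

Suppose that $[l_j,r_j]$, with $0\le j\le N$, met a bad gap $g^i(I')$. Then $g^{-k}(I')$, with $k=n+M+j-i$, would meet the interval spanned by our two consecutive gaps. But $n<k<n'$, so it would be a third member of the list, lying between them. Hence no bad gap is met, and Lemma~\ref{lem:join}(b) gives a recrossing in $\cN$. This contradiction and Lemma~\ref{lem:crit} complete the proof.
\end{proof}

I do not know whether the conclusion holds for every rotational curve containing a cantorus, however wildly it behaves near the cantorus.

\section{Continuous-time analogues}

Let $H(x,y,t)$ be $C^2$, of period one in $x$ and $t$, with $H_{yy}>0$, and consider
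$$\dot x=H_y,\qquad \dot y=-H_x,\qquad \dot t=1.$$
A cantorus is now a compact minimal invariant set which projects injectively to the $(x,t)$-torus and whose section at $t=0$ is a Cantor set. A dividing surface has local recrossings if each of its neighbourhoods contains a piece of trajectory passing from one side to the other and back. By \cite{M94}, as stated in \cite[Theorem 1]{M21}, a surface with local recrossings does not have locally minimal flux.

\begin{thm}\label{thm:flow}
Let $S$ be a surface which contains a cantorus $C$ and separates $y=-\infty$ from $y=+\infty$. Then $S$ has local recrossings in each of the following cases.
\begin{itemize}
\item[(a)] $C$ is hyperbolic, and for some $\eps>0$ the open vertical segments of length $\eps$ above and below each point of $C$ lie above and below $S$ respectively.
\item[(b)] $S$ is a Lipschitz graph $y=Y(x,t)$ and is not invariant.
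\end{itemize}
\end{thm}

Case (a) includes the surfaces built from stable and unstable manifolds in \cite[\S3]{M21}, since these manifolds are nowhere vertical along $C$.

\begin{proof}
(a) The proof of Proposition~\ref{prop:hyp} applies to the time-one map. It gives a trajectory arbitrarily near $C$ whose $x$-coordinate crosses that of a trajectory of $C$ three times. At each crossing the two values of $y$ are distinct, by uniqueness of solutions. They are close, because $C$ is a compact graph. As $H_{yy}>0$, their difference has the sign of the difference of the velocities $\dot x$. So the trajectory is alternately above and below $S$.

(b) Modify $H$ away from $S$ so that its second derivatives are bounded and $H_{yy}$ is bounded below by a positive constant. For large $k$, the flow maps $f_j$ from time $j/k$ to time $(j+1)/k$ are exact twist maps. They take the sections $\gamma_j$ of $S$ to graphs, since $Y$ is Lipschitz. So $\gamma_j=\{x'=g_j(x)\}$ in the coordinates given by $f_j$. Let $\Delta_j$ be the height of $f_{j-1}(\gamma_{j-1})$ above $\gamma_j$. As $S$ is not invariant, the $\Delta_j$ are not all zero if $k$ is large. Also $\sum_{j=1}^k\int_0^1\Delta_j\,dx=0$, so both signs occur.

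Now apply the proof of Theorem~\ref{thm:cantorus} to this periodic sequence of maps, with $h,g,T,U,V,\Delta$ depending on the step modulo $k$. Formula (\ref{eq:split}) becomes
$$h^{(j)}(x,x')=T_j(x,x')+V_{j+1}(x')+U_{j+1}(x')-U_j(x),\qquad V_j'=\Delta_j,$$
and the proof of Lemma~\ref{lem:join} is unchanged. In Lemma~\ref{lem:slip}, use the semi-conjugacy for $g_{k-1}\circ\dots\circ g_0$ and jump only on arrival at $t\in\Z$. There are no exceptional gaps. A hole now consists of gaps in all $k$ sections. Choose the base gaps at $t=0$, and count $M,R,n,n'$ in whole periods. With these conventions the same proof gives a recrossing in any given neighbourhoods of the $\gamma_j$.

The trajectory moves by $O(1/k)$ in each step. So the corresponding piece of trajectory lies in any prescribed neighbourhood of $S$, provided $k$ is large and the neighbourhoods are thin.
\end{proof}

It is deduced in \cite[\S3]{M21}, from the expected absence of recrossings, that every irrational is a local minimiser of the flux as a function of rotation number. That argument is therefore not available.

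\section{Curves through periodic and heteroclinic orbits}

We return to maps. The following result assumes nothing about which orbits lie on the curve.

\begin{thm}\label{thm:locked}
If an ordered curve has locally minimal positive flux, then its circle map has rational rotation number and is mode-locked.
\end{thm}

\begin{proof}
Suppose $\gamma_g$ is not invariant and has no recrossing in a neighbourhood $\cN$. Let $z(x)=(x,g(x))$ and
$$P=\bigcup_{n\in\Z}g^n\{\Delta>0\},\qquad Q=\bigcup_{n\in\Z}g^n\{\Delta<0\}.$$
These sets are open, invariant and non-empty. If the first non-zero term of $\Delta(x)$, $\Delta(g^{-1}(x)),\dots$ is positive, then $z(x)\in\cA$. If the first non-zero term of $\Delta(g(x))$, $\Delta(g^2(x)),\dots$ is negative, then $z(x)\in\cB$. So by (\ref{eq:AB}), $\Delta$ cannot change from positive to negative along an orbit of $g$. The substitution $x_n\mapsto-x_n$ excludes the opposite change. Thus $P\cap Q=\emptyset$.

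It follows that $K=\R\setminus(P\cup Q)$ is a non-empty, closed, invariant proper subset of $\R$. Orbits of $g$ in $K$ give orbits of $f$. If the rotation number were irrational, the minimal set of $g$ would lie in $K$ and give a cantorus on $\gamma_g$, contrary to Theorem~\ref{thm:cantorus}. So it is a rational $p/q$. Suppose $g$ is not mode-locked. Using $x_n\mapsto-x_n$ if necessary, assume $G\ge\id$.

The forward $G$-orbit of the right end of a component of $P$ is non-decreasing and converges to a fixed point $e$ of $G$. The set $P$ accumulates on $e$ from the left. Put
$$c'=\inf\big(Q\cap(e,\infty)\big),\qquad c=\sup\big(P\cap(-\infty,c')\big).$$
Then $c\le c'<c+1$, both are fixed by $G$, and $[c,c']\subset K$. Moreover $P$ accumulates on $c$ from the left, and $Q$ on $c'$ from the right.

Write $c_n=g^n(c)$ and $c'_n=g^n(c')$. Define sequences of type $(p,q)$ by $\alpha_n=g^n(c-\sigma)$ and $\beta_n=g^n(c'+\sigma)$ for $0\le n<q$. Since $G\ge\id$,
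\begin{equation}\label{eq:box}
\alpha_{n+1}\le g(\alpha_n),\qquad \beta_{n+1}\le g(\beta_n).
\end{equation}
Take $\eta$ from Lemma~\ref{lem:join}. Choose $\sigma>0$ so small that $\beta_0\le\alpha_0+1$, that $|\Delta|\le\eta$ on every $[\alpha_n,\beta_n]$, and that the rectangles
$$[\alpha_n,c_n]\times[\alpha_{n+1},c_{n+1}],\qquad [c'_n,\beta_n]\times[c'_{n+1},\beta_{n+1}]$$
lie in $\cN$. By (\ref{eq:box}), orbits $l,r$ of $g$ with $l_0\ge\alpha_0$ and $r_N\le\beta_N$ satisfy $l_n\ge\alpha_n$ and $r_n\le\beta_n$ for $0\le n\le N$.

Take $x\in P\cap(\alpha_0,c)$. For large $k$, the point $G^k(x)$ is in the same interval and $z(G^k(x))\in\cA$. Start a typical orbit $(a_n)$ just above this point. Let $m\ge1$ be the first index at which $a_m\ge\beta_m$ or the orbit crosses downwards. It exists because the orbit is typical, and $(a_0,\dots,a_m)$ is a launch.

Suppose first that $a_m<\beta_m$. Then this segment is also a landing, and $\Delta(a_m)<0$, so $a_m\notin[c_m,c'_m]$. If $a_m<c_m$, the whole segment lies in the first family of rectangles, contrary to (\ref{eq:AB}). If $a_m>c'_m$, put $N=m+kq$ and $b_n=a_{n-kq}+kp$, and take $l_0=a_0$, $r_N=b_N$. Then $l_0<c\le c'<r_0$, and
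$$r_m=G^{-k}(a_m)\le a_m,\qquad l_{kq}=G^k(a_0)+kp\ge b_{kq}.$$
So (\ref{eq:ends}) holds, and for large $k$ Lemma~\ref{lem:join}(b) gives a recrossing in $\cN$.

Therefore $a_m\ge\beta_m$. By the mirror symmetry there is also a landing $(b_{-m'},\dots,b_0)$ with $b_0\in(c',\beta_0)$ and $b_{-m'}\le\alpha_{-m'}$. Translate it by $N=kq$ in time and $kp$ in space, and again take $l_0=a_0$, $r_N=b_N$. Once more (\ref{eq:ends}) holds, and for large $k$ Lemma~\ref{lem:join}(b) gives a recrossing in $\cN$, a contradiction.
\end{proof}

In particular, none of the following has locally minimal flux unless it is invariant:
\begin{itemize}
\item a ridge curve with irrational rotation number, or one made of sequences of type $(p,q)$, for which $G=\id$;
\item a curve of Dewar and Meiss whose circle map is conjugate to a rotation;
\item an ordered curve through the minimising periodic orbits of type $(p,q)$ and through an advancing heteroclinic orbit across each gap between them.
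\end{itemize}
In the last case, $G$ maps the interval between two successive heteroclinic points onto the next such interval, so $G\ge\id$. Retreating heteroclinic orbits give $G\le\id$. The periodic orbits need not be hyperbolic, or even isolated.

\section{Curves through minimax periodic orbits}

A curve through a minimax periodic orbit may be mode-locked, so a separate argument is needed. Let $W$ be the action per period on sequences of type $(p,q)$. Call a critical point $s$ a {\em mountain pass} if $W$ takes values less than $W(s)$ arbitrarily near $s$, both at sequences with $x_n<s_n$ for all $n$ and at sequences with $x_n>s_n$ for all $n$. By the Perron-Frobenius theorem, the lowest eigenvalue of the Hessian of $W$ is simple, with a positive eigenvector. So every non-degenerate minimax orbit is a mountain pass.

\begin{thm}\label{thm:pass}
An ordered curve through a mountain pass which is an isolated critical point of $W$ does not have locally minimal flux.
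\end{thm}

\begin{proof}
As explained after Proposition~\ref{prop:hyp}, it suffices to find orbit segments arbitrarily near $s$ on which $x_n-s_n$ changes sign three times.

Suppose the Hessian has a negative eigenvalue. Then every non-zero solution of the linearised equation changes sign infinitely often, because a solution of one sign on a half-line would make the second variation non-negative there. Nearby orbits inherit three of the sign changes. This is the rotation argument of \cite[\S4]{M21}.

Otherwise the Hessian is positive semi-definite, with kernel spanned by a positive vector. Minimise $W$ near $s$ subject to $x_0=s_0+t$. The implicit function theorem gives a $C^1$ family $x(t)$, with all coordinates strictly increasing in $t$, and with $\Psi_n(x(t))=0$ unless $q$ divides $n$. The derivative of $W(x(t))$ is $\Psi_0(x(t))$. Since $s$ is isolated and a mountain pass, this is positive for small $t<0$ and negative for small $t>0$.

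For small $\rho$, choose a circle map $\hat g$ with $\hat g(x_n(t))=x_{n+1}(t)$ for $|t|\le2\rho$. For the rest of the proof, crossings refer to $\gamma_{\hat g}$ and we take $\cN=\emptyset$. The height function of this curve at $x_n(t)$ is $\Psi_n(x(t))$. So in the tube $|t|\le2\rho$, upward crossings occur only to the left of $s$ and downward ones only to the right.

Take a typical orbit which crosses upwards at a point of $(s_0-\rho,s_0)$. It stays above $\gamma_{\hat g}$ until it either crosses downwards inside the tube $|t|<\rho$, or reaches or passes $x_n(\rho)$. In the second case it gives a launch. The mirror argument gives either two such crossings or a landing. A launch and a landing of this kind satisfy (\ref{eq:ends}) for $N$ a large multiple of $q$, so Lemma~\ref{lem:join}(a) applies. In every case, after a perturbation, we have a typical orbit which crosses upwards at $x_i<s_i$ and later downwards at $x_j>s_j$, and stays in the tube $|t|<2\rho$ in between.

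After time $j$, the orbit remains below $\gamma_{\hat g}$, and hence in the tube, for as long as $x_n\ge s_n$. Being typical, it therefore reaches $x_n<s_n$. Likewise, going backwards from time $i$, it stays in the tube until $x_n>s_n$. This gives three sign changes, on a segment which is uniformly close to $s$ when $\rho$ is small.
\end{proof}

\section{Curves which do have locally minimal flux}

Given a $C^1$ circle diffeomorphism $g$ and a periodic $C^1$ function $\Delta$ of mean zero, put
\begin{equation}\label{eq:herman}
h(x,x')=\tfrac12(x'-x)^2+w(x),\qquad w'=g+g^{-1}-2\,\id+\Delta.
\end{equation}
Then $w$ is periodic, and $\Delta$ is the height of $f(\gamma_g)$ above $\gamma_g$. For $\Delta=0$ this is Herman's construction of a twist map with a prescribed invariant circle \cite{He}. It shows that Theorem~\ref{thm:locked} is sharp.

\begin{thm}
An orientation-preserving $C^1$ circle diffeomorphism is the circle map of an ordered curve of locally minimal positive flux, for some twist map, iff it is mode-locked.
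\end{thm}

\begin{proof}
Necessity is Theorem~\ref{thm:locked}. If $g$ is mode-locked, there are $\alpha<\beta<\alpha+1$ with $G(\alpha)>\alpha$ and $G(\beta)<\beta$. Then $G$ maps $[\alpha,\beta]$ into its interior, so $\alpha$ is not chain-recurrent for $g$ on $\T$. Choose a neighbourhood $O$ of $\alpha$ and $\eps>0$ so that no $\eps$-pseudo-orbit of $g$ returns from $O$ to $O$. In (\ref{eq:herman}) take $\Delta\not\equiv0$ supported in $O$. Every crossing of $\gamma_g$ takes place in $O$, so there is no recrossing in $\{|x'-g(x)|<\eps\}$.
\end{proof}

There are also examples in which the curve meets its image only at periodic points.

\begin{prop}
In (\ref{eq:herman}) let $g(x)=x+\frac1{4\pi}\sin2\pi x$, and let $\Delta$ be odd and positive on $(0,\frac12)$. Suppose $(x-\frac12)w'(x)\ge0$ near $\frac12$. Then $\gamma_g$ has locally minimal flux, equal to $w(\frac12)-w(0)>0$.
\end{prop}

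\begin{proof}
The flux is $\int_0^{1/2}\Delta\,dx=w(\frac12)-w(0)$. Suppose there is a recrossing in a thin neighbourhood. By oddness we may take $z_0,z_{k+1}\in D_-$ and $z_1,\dots,z_k\in D_+$. Then $\Delta(x_1)>0>\Delta(x_{k+1})$, and $x_{n+1}-g(x_n)$ is small and positive for $1\le n\le k$.

For $1<n\le k$, the equation $\Psi_n=0$ makes $\Delta(x_n)$ small. If $k=1$, the nearby points $g(x_1)$ and $x_2$ have opposite signs of $\Delta$. In either case $x_1,\dots,x_{k+1}$ all lie near one of the fixed points $0,\frac12$ of $g$. It is not $0$, for then $x_1>0$ would give $x_{k+1}>0$ and so $\Delta(x_{k+1})>0$.

Hence $x_j\le\frac12<x_{j+1}$ for some $j\le k$, and $x_n>\frac12$ for $j<n\le k+1$. For these $n$ we have $x_{n+1}-2x_n+x_{n-1}=w'(x_n)\ge0$. Therefore $x_{k+2}>x_{k+1}>g(x_{k+1})$, contradicting $z_{k+1}\in D_-$.
\end{proof}

One choice is $\Delta=\kappa\sin2\pi x$ with $0<\kappa<\frac1{4\pi}$, for which $w''(0)=\frac16+2\pi\kappa$ and $w''(\frac12)=\frac12-2\pi\kappa$ are both positive. The map and the curve are analytic, and the curve passes through two hyperbolic fixed points of different action. This is the familiar picture of a dividing surface spanning a transition state \cite{MS}. The action difference between two saddles has also been related to reflected flux in \cite{CLX}.

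For another choice, note that $g+g^{-1}-2\,\id$ vanishes at $0$ and is negative just to the left of $\frac12$. So there is a smooth odd periodic $w'$ which exceeds it on $(0,\frac12)$, is non-negative there, and vanishes near $\frac12$. Now $0$ is a minimising fixed point and $\frac12$ is a minimax one, lying in an interval of fixed points. The curve through them has locally minimal positive flux. Thus the reservation about degenerate cases in \cite[\S4]{M21} is necessary.

None of this says that cantori are poor barriers to transport. It would be useful for applications to know how much flux a deformation of size $\eps$ can save, since that measures how far a partial barrier is from being a true bottleneck.

\end{document}
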